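\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{constr}[thm]{Construction}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{question}[thm]{Question}
\newtheorem*{question*}{Question}
\numberwithin{equation}{section}

\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\dD}{\mathcal{D}}
\newcommand{\uU}{\mathcal{U}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\lr}{\longrightarrow}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\ch}{ch}

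\title{Euler Characteristics and the Toral Rank of Products with Odd Spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a $(2n-1)$-connected finite complex with nonzero Euler characteristic. We show that the rational toral rank of $X\times(\bS^{2n+1})^q$ is at most $q+\max\{b_{2n}(X)-1,0\}$, and that this bound is attained for all values of $q$, $b_{2n}(X)$ and $\chi(X)\neq 0$. The bound comes from a $K$-theory class on a singular cone. The examples come from modules which violate the vanishing of intersection multiplicities on a thickened quadric cone.

In particular, there are formal simply connected finite complexes $X$ of Euler characteristic one for which $X\times\bS^3$ has arbitrarily large toral rank.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A basic problem in transformation groups is to read off from the homotopy type of a space how much symmetry it can carry. Let $Y$ be a simply connected finite complex. Its \emph{rational toral rank} $\rk_0(Y)$ is the largest $r$ such that the torus $T^r$ acts with finite stabilizers on a finite complex with the rational homotopy type of $Y$ (cf.~\cite{Hal85}). The oldest obstruction is the Euler characteristic: if $\chi(Y)\neq0$, then $\rk_0(Y)=0$. At the other extreme, a product of $q$ odd spheres has toral rank $q$.

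Taking products of actions gives the inequality
\begin{equation}\label{super}
\rk_0(X\times Y)\geq \rk_0(X)+\rk_0(Y).
\end{equation}
However, an action on a product need not respect the factors, and \eqref{super} can be strict. Elliptic examples are given by Jessup--Lupton \cite{JL}; see also \cite[Chapter~7]{FOT}. One would therefore like to know which hypotheses on the factors restore equality.

The first case to test is the one in which $\chi(X)\neq0$ and $Y$ is a product of odd spheres. If $X$ is elliptic, equality holds. Indeed, by Allday--Halperin \cite{AH}, an elliptic space $W$ satisfies
$$\rk_0(W)\leq \dim\pi_{\mathrm{odd}}(W)\otimes\bQ-\dim\pi_{\mathrm{even}}(W)\otimes\bQ.$$
The right hand side is additive under products, and by \cite{Hal77} it vanishes when $\chi(W)\neq0$. For general $X$, the Becker--Gottlieb transfer gives the same conclusion for those actions which cover an action on $Y$. Neither argument applies to arbitrary actions with $X$ hyperbolic, and to our knowledge the following has remained open, even for $Y=\bS^3$.

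\begin{question*}
Let $X$ be a simply connected finite complex with $\chi(X)\neq0$ and let $Y$ be a product of odd spheres. Is $\rk_0(X\times Y)=\rk_0(Y)$? If not, how large can the difference be?
\end{question*}

In this paper we answer the first question in the negative, for every odd sphere of dimension at least three. We answer the second one exactly when $Y$ is a power of $\bS^{2n+1}$ and $X$ is $(2n-1)$-connected. For powers of $\bS^3$ this covers all simply connected $X$.

The idea is that $\chi(X)$ is an intersection multiplicity. Put $m=b_{2n}(X)$. An almost free action of $T^r$ on $X\times(\bS^{2n+1})^q$ determines a cone $Z\subset\bC^{r+m}$, cut out by $q$ equations and containing a linear subspace $\Pi\cong\bC^m$. It also determines a complex of vector bundles on $Z$ which is exact away from the vertex. The restriction of this complex to $\Pi$ has Euler characteristic $\chi(X)$. If $r\geq q+m$, then the link of $\Pi$ is rationally null-homologous in the link of $Z$, and this forces $\chi(X)=0$.

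For $q=1$ and $r=m$ one can take for $Z$ the quadric cone $\sum x_iy_i=0$. For $r=2$ this is the cone on which Dutta--Hochster--McLaughlin \cite{DHM} found their counterexample to the vanishing of intersection multiplicities. Levine \cite{Lev} and Roberts--Srinivas \cite{RS} explained such examples through localization in $K$-theory, and the interpretation by the topological $K$-theory of the link also appears in \cite{RS}. We adapt these ideas to differential graded modules, using Thomason's observation \cite{TT,Tho} that the sum of an object and its shift belongs to every dense triangulated subcategory. The additional point is to work over a thickening of $Z$ along $\Pi$. This is what makes the resulting space a product with the sphere, rather than a fibration over it.

Our main result is the following.

\begin{thm*}
Let $n,q\geq1$ and $m\geq0$.
\begin{enumerate}
\item If $X$ is a simply connected finite complex which is rationally $(2n-1)$-connected, with $b_{2n}(X)=m$ and $\chi(X)\neq0$, then
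$$q\leq\rk_0\big(X\times(\bS^{2n+1})^q\big)\leq q+\max\{m-1,0\}$$
(cf.~Theorem~\ref{upper}).
\item For every integer $c\neq0$ there is a formal $(2n-1)$-connected finite complex $X$ with $b_{2n}(X)=m$ and $\chi(X)=c$ for which the upper bound is attained for all $q$ (cf.~Corollary~\ref{sharp}).
\end{enumerate}
\end{thm*}

We also obtain examples of the same kind in the following settings:
\begin{enumerate}
\item Smooth free actions on closed manifolds.
\item Products with compact Lie groups.
\item Free actions of elementary abelian $p$-groups.
\end{enumerate}
Our examples have cohomology in odd degrees. We do not decide whether \eqref{super} can be strict when $Y$ is an odd sphere and the cohomology of $X$ is evenly graded (cf.~Question~\ref{even}).

\subsection*{Layout of the paper} In \S\ref{secK} we attach a $K$-theory class to a torus action and prove the upper bound. In \S\ref{secM} we construct modules with prescribed intersection multiplicity on the thickened quadric cone. In \S\ref{secT} we turn these modules into torus actions and show that the bound is sharp. \S\ref{secA} contains the applications. The Appendix recalls the standard facts on semifree modules and Sullivan models that we use.

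\subsection*{Notation and conventions} Homology and cohomology of spaces have rational coefficients unless others are indicated. A cdga is a non-negatively graded commutative differential graded $\bQ$-algebra. Differentials have degree $+1$, and $M[j]^i=M^{i+j}$. For a dg module $M$ with finite-dimensional cohomology we put $\chi(M)=\sum(-1)^i\dim H^i(M)$.

A dg module is \emph{finite semifree} if it has a finite ordered basis such that the differential of each basis element lies in the span of the preceding ones. The derived category of a cdga $A$ is denoted by $D(A)$, and the trivial square-zero extension of $A$ by a dg module $M$ by $A\ltimes M$.

Throughout, $P=\bQ[x_1,\dots,x_r]$ with $|x_i|=2$ and zero differential, and $\fm=(x_1,\dots,x_r)$.

\section{$K$-Theory Classes on Cones and the Upper Bound}\label{secK}

In this section $m\geq1$ and $S=\bQ[y_1,\dots,y_m]$ with $|y_i|=2n$. We fix elements $f_1,\dots,f_q\in\fm\otimes S$ of degree $2n+2$ and consider the cdga
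\begin{equation}\label{R}
R=P\otimes S\otimes\Lambda(z_1,\dots,z_q),\qquad |z_j|=2n+1,\quad dz_j=f_j.
\end{equation}
Sending all $x_i$ and $z_j$ to zero gives a morphism $R\to S$. Let
$$Z=\{f_1=\dots=f_q=0\}\subset\bC^{r+m},\qquad \Pi=\{x=0\}\cong\bC^m.$$
Then $\Pi\subset Z$, and $Z$ is stable under the action of $\bC^*$ with weight $1$ on the $x_i$ and weight $n$ on the $y_i$.

\subsection{The class of a module} Let $E=R\otimes U$ be a finite semifree $R$-module with finite-dimensional cohomology. A point $p\in Z$ defines a morphism $R\to\bC$ of $\bZ/2$-graded differential algebras which kills the $z_j$. Base change gives an odd endomorphism $D_p$ of $U_\bC=U\otimes\bC$, depending polynomially on $p$, with $D_p^2=0$.

\begin{lem}\label{exact}
The complex $(U_\bC,D_p)$ is exact for $p\neq0$.
\end{lem}

\begin{proof}
The complex $\Hom_R(E,E)$ has a finite filtration whose quotients are shifts of $E$, so its cohomology vanishes in large degrees. Let $w$ be a coordinate with $w(p)\neq0$. For large $k$, multiplication by $w^k$ on $E$ is then $R$-linearly null-homotopic. Hence $w(p)^k\cdot\mathrm{id}$ is null-homotopic on $(U_\bC,D_p)$.
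\end{proof}

\begin{defi} \emph{(Link class)}
Choose Hermitian metrics on the even and odd parts of $U_\bC$. By Lemma~\ref{exact}, the map $D_p+D_p^*\colon U_\bC^{\mathrm{even}}\to U_\bC^{\mathrm{odd}}$ is invertible for $p\neq0$. Identifying its source and target by any linear isomorphism, we obtain the \emph{link class}
$$\kappa(E)\in[Z\setminus0,\GL(\bC)]=K^{-1}(Z\setminus0).$$
In the same way, a finite semifree $S$-module with finite-dimensional cohomology has a link class in $K^{-1}(\Pi\setminus0)$.
\end{defi}

By construction, the restriction of $\kappa(E)$ to $\Pi\setminus0$ is $\kappa(S\otimes_RE)$. The link class of the Koszul resolution of $\bQ$ over $S$ is the Bott class $\beta$, which generates $K^{-1}(\Pi\setminus0)\cong\bZ$ by \cite{ABS}.

\begin{lem}\label{bott}
If $E$ is a finite semifree $S$-module with finite-dimensional cohomology, then $\kappa(E)=\chi(E)\,\beta$.
\end{lem}

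\begin{proof}
The link class is additive on direct sums. It changes sign under the shift, because the adjoint of an invertible family is homotopic to its inverse. If $\varphi\colon E\to E'$ is a morphism of such modules, the complexes $\Cone(t\varphi)$ with $0\leq t\leq1$ are all exact away from the origin. Therefore
$$\kappa(\Cone\varphi)=\kappa(E')-\kappa(E).$$
If $H(E)=0$, then $E$ is contractible, the family $D_p+D_p^*$ is invertible on all of $\Pi$, and $\kappa(E)=0$.

We now argue by induction on $\dim H(E)$. Let $j$ be the top degree of $H(E)$. By Lemma~\ref{facts}(2), $E$ is quasi-isomorphic to a module concentrated in degrees $\leq j$. A nonzero class in $H^j(E)$ thus defines a morphism $\bQ[-j]\to E$ in $D(S)$ which is injective on cohomology. Represent it by a morphism from the shifted Koszul resolution and apply the induction hypothesis to the cone.
\end{proof}

\subsection{Homology of the link} The next lemma is a form of the Lefschetz hyperplane theorem. It requires no hypothesis on the singularities or the dimension of $Z$.

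\begin{lem}\label{link}
If $r\geq q+m$, then the map $H_{2m-1}(\Pi\setminus0)\to H_{2m-1}(Z\setminus0)$ is zero.
\end{lem}

\begin{proof}
The map $\nu(x,w)=(x,w_1^n,\dots,w_m^n)$ restricts to a self-map of $\Pi\setminus0$ of degree $n^m$, and $\nu^{-1}(0)=\{0\}$. It therefore suffices to prove the statement for $Z'=\nu^{-1}(Z)$, which is defined by $q$ homogeneous polynomials in the ordinary sense.

Put $N=r+m-1$, and let $\bP^{m-1}\subset\overline Z\subset\bP^N$ be the projectivizations of $\Pi\subset Z'$. Our hypothesis reads $N-q\geq2m-1$. The complement $\bP^N\setminus\overline Z$ is a union of at most $q$ affine open sets. Their intersections are smooth affine varieties of dimension $N$, which have no cohomology above degree $N$. By Mayer--Vietoris, $H^i(\bP^N\setminus\overline Z)=0$ for $i\geq N+q$. By duality,
$$H_{2m-1}(\bP^N,\overline Z)\cong H^{2N-2m+1}(\bP^N\setminus\overline Z)=0.$$
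Hence $H_{2m-2}(\overline Z)$ injects into $H_{2m-2}(\bP^N)=\bQ$.

Since $\dim\overline Z\geq N-q\geq m$, there is a closed subvariety $W\subset\overline Z$ of dimension $m$. If $h$ is the hyperplane class, then $h\cap[W]$ has nonzero degree and so spans $H_{2m-2}(\overline Z)$. In the Gysin sequence
$$H_{2m}(\overline Z)\xrightarrow{\ h\cap\ }H_{2m-2}(\overline Z)\lr H_{2m-1}(Z'\setminus0)$$
the second arrow is therefore zero. The corresponding arrow $H_{2m-2}(\bP^{m-1})\to H_{2m-1}(\Pi\setminus0)$ is an isomorphism, and the lemma follows by naturality.
\end{proof}

\begin{prop}\label{vanishing}
Let $E$ be a finite semifree $R$-module with finite-dimensional cohomology, and suppose that $S\otimes_RE$ also has finite-dimensional cohomology. If $r\geq q+m$, then $\chi(S\otimes_RE)=0$.
\end{prop}

\begin{proof}
By Lemma~\ref{link}, the Chern character $\ch\kappa(E)\in H^{\mathrm{odd}}(Z\setminus0)$ restricts to zero on $\Pi\setminus0\simeq\bS^{2m-1}$. By Lemma~\ref{bott}, this restriction is $\chi(S\otimes_RE)\ch\beta$, and $\ch\beta\neq0$.
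\end{proof}

\subsection{The upper bound} We apply this to the model of a torus action.

\begin{thm}\label{upper}
Let $X$ be a simply connected finite complex which is rationally $(2n-1)$-connected and has $\chi(X)\neq0$. Then for every $q\geq1$,
$$\rk_0\big(X\times(\bS^{2n+1})^q\big)\leq q+\max\{b_{2n}(X)-1,0\}.$$
\end{thm}

\begin{proof}
Put $m=b_{2n}(X)$. If $m=0$, we replace $X$ by $X\times\bS^{2n}$. This doubles $\chi(X)$, makes $m=1$ and does not decrease the toral rank of the product. So we may assume that $m\geq1$.

Let $(\Lambda V,d)$ be the minimal model of $X$. Then $V=V^{\geq2n}$, and $V^{2n}$ has a basis of cocycles $y_1,\dots,y_m$. Let $r$ be the toral rank in question. By Theorem~\ref{criterion} there is a relative Sullivan algebra
$$B=\big(P\otimes\Lambda(z_1,\dots,z_q)\otimes\Lambda V,\,D\big)$$
with finite-dimensional cohomology such that $Dz_j\in\fm B$, and $Dv-dv\in\fm B$ for $v\in V$. In degrees at most $2n+2$, the ideal $\fm B$ is contained in $\fm\otimes S$, which is evenly graded. Hence $Dy_i=0$ and $Dz_j=f_j\in\fm\otimes S$. Thus $B$ contains a cdga $R$ of the form \eqref{R}.

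For $v\in V$, the element $Dv$ involves only those generators in $V$ whose degree is less than $|v|$. So $B=R\otimes\Lambda V^{>2n}$ is a relative Sullivan algebra over $R$, and in particular a semifree $R$-module. We have
$$S\otimes_RB=(\Lambda V,d),\qquad \bQ\otimes_RB=\bQ\otimes_S\Lambda V.$$
The second complex is quasi-isomorphic to the Koszul complex of $y_1,\dots,y_m$ on $\Lambda V$, so its cohomology is finite-dimensional. By Lemma~\ref{facts}(1), there is a quasi-isomorphism $E\to B$ from a finite semifree $R$-module. Then $S\otimes_RE\simeq\Lambda V$, and hence $\chi(S\otimes_RE)=\chi(X)\neq0$. Proposition~\ref{vanishing} gives $r\leq q+m-1$.
\end{proof}

\section{Modules on a Thickened Quadric Cone}\label{secM}

From now on $q=1$ and $m=r\geq1$, so that $S=\bQ[y_1,\dots,y_r]$, and
$$R=P\otimes S\otimes\Lambda(z),\qquad dz=f=x_1y_1+\dots+x_ry_r.$$
In this section we show that the conclusion of Proposition~\ref{vanishing} fails for this $R$, and even for a subalgebra which will produce products.

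\subsection{Admissible modules} The quotient $R/\fm R$ is the cdga $S\otimes\Lambda(z)$ with zero differential.

\begin{defi} \emph{(Thickened cone)}\label{C}
Let $C\subset R$ be the preimage of $S\subset S\otimes\Lambda(z)$, that is,
$$C=(P\otimes S)\oplus(\fm\otimes S)z.$$
Using the projection $C\to S$, we put $F(G)=S\otimes^L_CG$ for $G\in D(C)$.
\end{defi}

The cohomology of $C$ is $(P\otimes S)/f\cdot(\fm\otimes S)$, the coordinate ring of the quadric cone with an extra component along $\Pi$.

Let $\dD\subset D(C)$ be the full subcategory of modules whose cohomology is finitely generated over $P$. Let $\dD_0\subset\dD$ consist of those with finite-dimensional cohomology, and let
$$\uU=\dD/\dD_0$$
be the Verdier quotient. Since $\dD_0$ is thick, an object of $\dD$ vanishes in $\uU$ exactly when it lies in $\dD_0$.

\begin{defi} \emph{(Admissible module)}
A finite semifree $C$-module $G\in\dD$ is \emph{admissible} if $F(G)$ is isomorphic in $D(S)$ to a finite direct sum of shifts of $\bQ$. Its \emph{multiplicity} is $e(G)=\chi(F(G))$.
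\end{defi}

The basic example is the Koszul complex $L$ of $y_1,\dots,y_r$ on $C$. The graded $S$-module underlying $C$ is free, so
\begin{equation}\label{L}
L\simeq C/(y)=P\oplus\fm z,
\end{equation}
with zero differential on the right. Also $F(L)\simeq\bQ$. Hence $L$ is admissible and $e(L)=1$.

Our goal is the following statement.

\begin{thm}\label{module}
For every integer $c$ there is an admissible $C$-module $N$ with finite-dimensional cohomology and $e(N)=c$.
\end{thm}

\subsection{Lifting morphisms} We first show that cones in $\uU$ can be formed among admissible modules.

\begin{lem}\label{lift}
Let $G$ and $G'$ be admissible and let $\varphi\colon G\to G'$ be a morphism in $\uU$. Then $\Cone\varphi$ is isomorphic in $\uU$ to an admissible module of multiplicity $e(G')-e(G)$.
\end{lem}

\begin{proof}
For $k\geq1$, let $I_k$ be the minimal free resolution of $\fm^k$, regarded as a finite semifree $P$-module. The basis elements in the $i$-th term of the resolution have total degree at least $2k+i$ and congruent to $i$ modulo $2$. As $\fm^k$ has rank one, $\chi(I_k/\fm I_k)=1$. The morphism $P\to S$ kills $\fm$, so
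\begin{equation}\label{Ftensor}
F(I_k\otimes_PG)=(I_k/\fm I_k)\otimes_\bQ F(G).
\end{equation}
Thus $I_k\otimes_PG$ is admissible of multiplicity $e(G)$. The cone of the natural map $s_k\colon I_k\otimes_PG\to G$ is $(P/\fm^k)\otimes^L_PG$. It lies in $\dD_0$ because $H(G)$ is finitely generated over $P$. Hence $s_k$ is invertible in $\uU$. Moreover $F(s_k)=0$ by \eqref{Ftensor}, since $I_k\to P$ has image in $\fm$.

Write $\varphi=t^{-1}a$, where $a\colon G\to G''$ and $t\colon G'\to G''$ are morphisms in $\dD$ and the cone $T$ of $t$ lies in $\dD_0$. Since $G$ is finite semifree, $\Hom_\dD(G[-j],T)=0$ for large $j$. The module $I_k\otimes_PG$ has a finite filtration with quotients $G[-j]$, $j\geq2k$. So for large $k$ we have $\Hom_\dD(I_k\otimes_PG,T)=0$, and consequently $as_k=t\psi_0$ for some $\psi_0\colon I_k\otimes_PG\to G'$ in $\dD$.

Let $\psi$ be the composite
$$G_1:=I_1\otimes_PI_k\otimes_PG\xrightarrow{\ s_1\ }I_k\otimes_PG\xrightarrow{\ \psi_0\ }G',$$
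represented by a morphism of dg modules. Then $\Cone\psi\cong\Cone\varphi$ in $\uU$. Since $F(\psi)=0$, we have $F(\Cone\psi)\cong F(G')\oplus F(G_1)[1]$. So $\Cone\psi$ is admissible, of multiplicity $e(G')-e(G_1)=e(G')-e(G)$.
\end{proof}

\subsection{A nilpotent operator} Regard $P$ as a $C$-module on which $y_i$ and $(\fm\otimes S)z$ act by zero. The exact sequence of $C$-modules
\begin{equation}\label{ext}
0\lr Pz\lr R/(y)\lr P\lr0
\end{equation}
has $Pz\cong P[-2n-1]$, so its connecting morphism is a map
$$\theta\colon P\lr P[-2n]$$
in $\dD$. The inclusion $C/(y)\subset R/(y)$ has cokernel $\bQ z$. By \eqref{L}, the fibre of $\theta$ is therefore isomorphic to $L$ in $\uU$.

\begin{lem}\label{nil}
The morphism $\theta^r\colon P\to P[-2nr]$ is zero in $\uU$.
\end{lem}

\begin{proof}
We first check that $x_i\theta=0$ in $\dD$. Let $W_i$ be the quotient of $R$ by the dg ideal generated by $y_i^2$, $y_iz$ and the $y_j$ with $j\neq i$. Explicitly,
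$$W_i=P\oplus Py_i\oplus Pz,\qquad dz=x_iy_i.$$
Put $W_i'=Py_i\oplus Pz$. The exact sequence $0\to W_i'\to W_i\to P\to0$ maps to \eqref{ext} by the identity on $P$, so $\theta$ factors through $W_i'[1]$. The algebra $C$ acts on $W_i'$ through $P$, and $W_i'$ is a shift of the cone of $x_i$ on $P$. Hence $x_i$ is null-homotopic on $W_i'$, and $x_i\theta=0$.

Let $E_i$ be the fibre of $x_i\colon P\to P[2]$, a finite semifree $P$-module. For each $M\in D(C)$ there is a triangle
$$E_i\otimes_PM\xrightarrow{\ \pi_i\ }M\xrightarrow{\ x_i\ }M[2]$$
in which $\pi_i$ is natural in $M$. So $\theta=\pi_i\theta_i$ for some $\theta_i\colon P\to E_i[-2n]$ in $\dD$. By naturality of the $\pi_i$, the morphism $\theta^r$ factors through the composite
$$P\xrightarrow{\ \theta_1\ }E_1[-2n]\xrightarrow{\ 1\otimes\theta_2\ }(E_1\otimes_PE_2)[-4n]\lr\cdots\lr(E_1\otimes_P\dots\otimes_PE_r)[-2nr].$$
The last term is a shift of the Koszul resolution of $\bQ$ over $P$, so it lies in $\dD_0$.
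\end{proof}

\subsection{Modules supported at the vertex} We now represent one object of $\uU$ by admissible modules in two ways, with different multiplicities.

\begin{proof}[Proof of Theorem~\ref{module}]
Let $\Gamma$ be the class of pairs $(M,e)$ such that $M\in\uU$ is isomorphic to an admissible module of multiplicity $e$. It is closed under direct sums and under $(M,e)\mapsto(M[\pm1],-e)$. By Lemma~\ref{lift}, if $(M,e)$ and $(M',e')$ belong to $\Gamma$, then so does $(\Cone\varphi,e'-e)$ for every $\varphi\colon M\to M'$ in $\uU$. We have to show that $(0,c)\in\Gamma$ for all $c\in\bZ$.

Let $L_s$ be the fibre of $\theta^s\colon P\to P[-2ns]$. We know that $(L_1,1)\in\Gamma$. The octahedral axiom gives triangles $L_1\to L_{s+1}\to L_s[-2n]$, so $(L_s,s)\in\Gamma$ for all $s\geq1$. By Lemma~\ref{nil}, the triangle defining $L_s$ splits in $\uU$ when $s\geq r$. Hence
\begin{equation}\label{first}
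(P\oplus P[-2ns-1],\,s)\in\Gamma\qquad\text{for all }s\geq r.
\end{equation}

Next, consider the idempotent endomorphism of $P\oplus P[-2nr-1]$ which projects onto the second summand. Its cone is $P\oplus P[1]$, so $(P\oplus P[1],0)\in\Gamma$. Suppose that $(P\oplus P[j],0)\in\Gamma$. The morphism
$$P[j]\oplus P[j+1]\lr P\oplus P[j]$$
which is the identity between the two copies of $P[j]$ and has all other components zero has cone $P\oplus P[j+2]$. So $(P\oplus P[j+2],0)\in\Gamma$. By induction and shifting, we obtain
\begin{equation}\label{second}
(P\oplus P[j],\,0)\in\Gamma\qquad\text{for all odd }j\in\bZ.
\end{equation}

Take the cone of the identity of $P\oplus P[-2ns-1]$, using \eqref{second} for the source and \eqref{first} for the target. This gives $(0,s)\in\Gamma$ for all $s\geq r$. The integers $c$ with $(0,c)\in\Gamma$ form a subgroup of $\bZ$, which contains $r$ and $r+1$ and so is all of $\bZ$.
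\end{proof}

\begin{rmk}
The proof uses that $P$ and its even shifts have the same class in $K$-theory. If we kept a second grading by weight, the class of $L$ in $\uU$ would be $(1-t^{n+1})[P]$, with $t$ the weight shift, and the argument would break down. This matches the fact that the example of \cite{DHM} has no graded analogue.
\end{rmk}

\section{Torus Actions on Products}\label{secT}

In this section we convert the modules of Theorem~\ref{module} into torus actions. We keep the notation of \S\ref{secM}.

\subsection{From algebras to products} The following proposition is the reason for Definition~\ref{C}.

\begin{prop}\label{product}
Let $C\to C\otimes\Lambda W$ be a relative Sullivan algebra with finite-dimensional cohomology. Suppose that
$$S\otimes\Lambda W=S\otimes_C(C\otimes\Lambda W)$$
is a Sullivan model of a simply connected finite complex $X$. Then
$$\rk_0(X\times\bS^{2n+1})\geq r.$$
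\end{prop}

\begin{proof}
Put $B=R\otimes_C(C\otimes\Lambda W)$. This is a relative Sullivan algebra over $P$. By the definition of $C$, the morphism $C\to R/\fm R=S\otimes\Lambda(z)$ factors through $S$. Therefore, as cdgas,
$$B/\fm B=\big(S\otimes\Lambda(z)\big)\otimes_C(C\otimes\Lambda W)\cong(S\otimes\Lambda W)\otimes(\Lambda(z),0),$$
and this is a Sullivan model of $X\times\bS^{2n+1}$.

The exact sequence of $C$-modules $0\to C\to R\to Sz\to0$ induces an exact sequence
$$0\lr C\otimes\Lambda W\lr B\lr(S\otimes\Lambda W)[-2n-1]\lr0.$$
The outer terms have finite-dimensional cohomology, and hence so does $B$. We conclude by Theorem~\ref{criterion}.
\end{proof}

\subsection{From modules to algebras} Fix an integer $c$, and let $N$ be a module as in Theorem~\ref{module}.

\begin{constr}\label{constr}
(a) Put $V=H(F(N))$. Since $N$ is admissible, $F(N)\cong V$ in $D(S)$, where the $y_i$ act on $V$ by zero. By Lemma~\ref{facts}(2), $N$ has a quasi-isomorphic finite-dimensional quotient $\overline N$. After an even shift, we may assume that $\overline N$ and $V$ are concentrated in degrees $>2n$. We have $\chi(V)=c$.

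(b) Choose $k$ such that $2k-1$ exceeds $2n$ and all degrees occurring in $\overline N$ and in $V$. Let
$$A=C\otimes\Lambda(u_1,\dots,u_r,v_1,\dots,v_r),\qquad du_i=x_i^k,\quad dv_i=y_i^k.$$
Then $H(A)$ is finitely generated over $P\otimes S$ and killed by all $x_i^k$ and $y_i^k$, so it is finite-dimensional.

(c) The elements $x_i^k$ and $y_i^k$ kill $\overline N$ for degree reasons. Hence $\overline N$ is a dg $A$-module on which the $u_i$ and $v_i$ act by zero. By Lemma~\ref{facts}(1), it has a semifree $A$-resolution $N_A$ concentrated in degrees $>2n$.

(d) The cdga $A\ltimes N_A$ has finite-dimensional cohomology, with $H^0=\bQ$ and $H^1=0$. Let $C\otimes\Lambda W\to A\ltimes N_A$ be a minimal relative Sullivan model of $C\to A\ltimes N_A$.
\end{constr}

Let $J$ be the stage $J_{k-1}(\bS^{2n})$ of the James construction. It is a formal $(2n-1)$-connected finite complex with cohomology $\bQ[y]/(y^k)$. For $n=1$ one may use $\bC\bP^{k-1}$ instead.

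\begin{thm}\label{lower}
Let $n,r\geq1$ and $c\in\bZ$. There are integers $k>n$ and $d_1,\dots,d_l>2n$ such that the formal $(2n-1)$-connected finite complex
$$X=\big(J^r\times(\bS^{2k-1})^r\big)\vee\bS^{d_1}\vee\dots\vee\bS^{d_l}$$
satisfies $b_{2n}(X)=r$, $\chi(X)=c$ and $\rk_0(X\times\bS^{2n+1})\geq r$.
\end{thm}

\begin{proof}
We use Construction~\ref{constr}, and take for $d_1,\dots,d_l$ the degrees of a homogeneous basis of $V$. Both $C\otimes\Lambda W$ and $A\ltimes N_A$ are semifree $C$-modules. So base change gives a quasi-isomorphism of cdgas
$$S\otimes\Lambda W\lr A_S\ltimes N_S,\qquad A_S=S\otimes_CA,\quad N_S=S\otimes_CN_A.$$
In $A_S$ we have $du_i=0$ and $dv_i=y_i^k$, so there is a quasi-isomorphism
$$A_S\lr H:=S/(y_1^k,\dots,y_r^k)\otimes\Lambda(u_1,\dots,u_r).$$

The $S$-module $N_S$ is semifree and represents $F(N)$. Hence there is an $S$-linear quasi-isomorphism $N_S\to V$. It kills $u_iN_S$ and $v_iN_S$, since these lie in degrees where $V$ vanishes. It is therefore $A_S$-linear, for the action of $A_S$ on $V$ through the augmentation. We obtain quasi-isomorphisms of cdgas
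$$S\otimes\Lambda W\lr A_S\ltimes N_S\lr A_S\ltimes V\lr H\ltimes V.$$

The last algebra has zero differential and is the cohomology algebra of $X$. Products and wedges of formal spaces are formal, so $S\otimes\Lambda W$ is a Sullivan model of $X$. Since $\chi(H)=0$, we have $\chi(X)=\chi(V)=c$, and clearly $b_{2n}(X)=r$. Proposition~\ref{product} completes the proof.
\end{proof}

\subsection{Sharpness} Together with Theorem~\ref{upper}, this determines the toral rank of our examples.

\begin{cor}\label{sharp}
Let $n\geq1$, $m\geq0$ and $c\neq0$. There is a formal $(2n-1)$-connected finite complex $X$ with $b_{2n}(X)=m$ and $\chi(X)=c$ such that, for all $q\geq1$,
$$\rk_0\big(X\times(\bS^{2n+1})^q\big)=q+\max\{m-1,0\}.$$
\end{cor}

\begin{proof}
For $m=0$, take a wedge of spheres of dimensions $>2n$ with Euler characteristic $c$. For $m\geq1$, take the complex of Theorem~\ref{lower} with $r=m$. In both cases the inequality $\geq$ follows from \eqref{super} and the free circle action on $\bS^{2n+1}$, and the inequality $\leq$ is Theorem~\ref{upper}.
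\end{proof}

\section{Closed Manifolds and other Applications}\label{secA}

\subsection{Closed manifolds} For a finite-dimensional cdga $E$ and a large integer $D$, we write
$$E^{(D)}=E\ltimes E^\vee[-D],\qquad E^\vee=\Hom_\bQ(E,\bQ).$$
The cohomology of $E^{(D)}$ satisfies Poincar\'e duality in dimension $D$ and vanishes in the middle degree.

\begin{thm}
Let $n,r\geq1$ and let $c$ be an even integer. There are closed simply connected smooth manifolds $X'$ and $Y$ such that $X'$ is formal with $\chi(X')=c$, the torus $T^r$ acts smoothly and freely on $Y$, and $Y$ has the rational homotopy type of $X'\times\bS^{2n+1}$.
\end{thm}

\begin{proof}
Let $X$ be as in Theorem~\ref{lower}, with $\chi(X)=c/2$. Let $B$ be a quasi-isomorphic finite-dimensional quotient of the cdga provided by Theorem~\ref{criterion} for the minimal model of $X\times\bS^{2n+1}$. Then
$$K=B\otimes\Lambda(e_1,\dots,e_r),\qquad de_i=x_i,$$
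is a model of $X\times\bS^{2n+1}$. In particular $H^1(K)=0$, so the $x_i$ are linearly independent in $H^2(B)$. Taking the coefficient of $e_1\cdots e_r$ in a product identifies $\Hom_B(K,B)$ with $K[r]$ as a dg $K$-module. Hence
$$B^{(D)}\otimes\Lambda(e_1,\dots,e_r)\cong K^{(D+r)}.$$

Since $X$ is formal, $K$ and $H^*(X)\otimes\Lambda(z)$ both receive quasi-isomorphisms from a finite-dimensional cdga, namely a high truncation of their minimal model. A quasi-isomorphism $E_1\to E_2$ of finite-dimensional cdgas induces quasi-isomorphisms
$$E_1^{(D)}\longleftarrow E_1\ltimes E_2^\vee[-D]\lr E_2^{(D)}.$$
So $K^{(D+r)}$ is quasi-isomorphic to
$$\big(H^*(X)\otimes\Lambda(z)\big)^{(D+r)}\cong H^*(X)^{(D')}\otimes\Lambda(z),\qquad D'=D+r-2n-1.$$

Choose $D$ large with $D'$ even. By Theorem~\ref{surgery}, the cdgas $B^{(D)}$ and $H^*(X)^{(D')}$ are models of closed simply connected smooth manifolds $M$ and $X'$, and $\chi(X')=2\chi(X)=c$. Choose a basis of the direct summand of $H^2(M;\bZ)$ whose rational span is that of the $x_i$, and let $Y\to M$ be the principal $T^r$-bundle with these Chern classes. Then $Y$ is simply connected and has $B^{(D)}\otimes\Lambda(e_1,\dots,e_r)$ as a model.
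\end{proof}

\subsection{Compact Lie groups} A nontrivial compact simply connected Lie group $G$ has the rational homotopy type of a product of $\operatorname{rank}G$ odd spheres, one of which is $\bS^3$. Theorem~\ref{lower} with $n=1$ and \eqref{super} give the following.

\begin{cor}
For every $m\geq1$ there is a formal simply connected finite complex $X$ with $\chi(X)=1$ and $b_2(X)=m$ such that
$$\rk_0(X\times G)\geq\operatorname{rank}G+m-1$$
for every nontrivial compact simply connected Lie group $G$. Equality holds when $G$ is a power of $\mathrm{SU}(2)$.
\end{cor}

\subsection{Elementary abelian $p$-groups} The group $(\bZ/p)^2$ cannot act freely on a finite complex with the mod $p$ homology of a sphere. This restriction disappears after multiplying by a suitable space of Euler characteristic one.

\begin{cor}
For all $n,r\geq1$ there is a simply connected finite complex $X$ with $\chi(X)=1$ such that, for all but finitely many primes $p$, the group $(\bZ/p)^r$ acts freely on a finite complex with the $p$-local homotopy type of $X\times\bS^{2n+1}$.
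\end{cor}

\begin{proof}
By Theorems~\ref{lower} and~\ref{criterion}, $T^r$ acts freely on a simply connected finite complex which is rationally equivalent to $X\times\bS^{2n+1}$. Two rationally equivalent simply connected finite complexes are $p$-locally equivalent for all but finitely many $p$. Now restrict the action to $(\bZ/p)^r\subset T^r$.
\end{proof}

\subsection{Evenly graded spaces} The proof of Theorem~\ref{module} controls the Euler characteristic of $F(N)$ but not its parity, because the modules $I_k$ in Lemma~\ref{lift} have basis elements of both parities when $r\geq2$. So our methods leave the following open.

\begin{question}\label{even}
Is there a simply connected finite complex $X$ with $H^{\mathrm{odd}}(X)=0$ and $\rk_0(X\times\bS^3)>1$?
\end{question}

By Theorem~\ref{upper} and the results on elliptic spaces recalled in the introduction, such an $X$ would have to be hyperbolic with $b_2(X)\geq2$.

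\appendix

\section{Semifree Modules and Sullivan Models}

Our reference for semifree modules and relative Sullivan algebras is \cite[\S6, \S14]{FHT}. A relative Sullivan algebra is semifree as a module over its base, and base change preserves quasi-isomorphisms between semifree modules. We also use the following.

\begin{lem}\label{facts}
Let $A$ be a cdga with $A^0=\bQ$ and $A^1=0$, and let $M$ be a dg $A$-module.
\begin{enumerate}
\item If $H(M)$ is concentrated in degrees $\geq j$, then $M$ has a semifree resolution $A\otimes U$ concentrated in degrees $\geq j$, with $U\cong H(\bQ\otimes^L_AM)$.
\item If $H(M)$ is concentrated in degrees $\leq j$, then $M$ has a quasi-isomorphic quotient concentrated in degrees $\leq j$.
\end{enumerate}
\end{lem}

\begin{proof}
For (1), take the minimal semifree resolution. It is built by induction on $i\geq j$, adding basis elements of degree $i$ to make the map to $M$ surjective on $H^i$ and injective on $H^{i+1}$. Since $A^1=0$, its differential vanishes modulo $A^{>0}$.

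For (2), let $I$ be the sum of $M^{>j}$ and a complement of the cocycles in $M^j$. Then $I$ is an acyclic dg submodule, and we take $M/I$.
\end{proof}

The passage between torus actions and algebra is given by Halperin's criterion.

\begin{thm} \emph{(\cite[Proposition~4.2]{Hal85}; see also \cite[Chapter~7]{FOT})}\label{criterion}
Let $Y$ be a simply connected finite complex. Then $\rk_0(Y)\geq r$ if and only if there is a relative Sullivan algebra $P\to B=P\otimes\Lambda V$ such that $H(B)$ is finite-dimensional and $B/\fm B$ is a Sullivan model of $Y$. In that case one may take $B/\fm B$ to be the minimal model of $Y$, and $T^r$ acts freely on a simply connected finite complex with the rational homotopy type of $Y$.
\end{thm}

Finally, we use the realization theorem of Sullivan and Barge in the case where the intersection form and all Pontryagin classes are zero.

\begin{thm} \emph{(\cite[Theorem~13.2]{Sul}, \cite{Bar})}\label{surgery}
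Let $E$ be a cdga with $H^0(E)=\bQ$ and $H^1(E)=0$, whose cohomology is finite-dimensional and satisfies Poincar\'e duality in dimension $D\geq5$. If $4$ divides $D$, suppose that $H^{D/2}(E)=0$. Then $E$ is a model of a closed simply connected smooth manifold of dimension $D$.
\end{thm}

\begin{thebibliography}{DHM85}

\bibitem[AH78]{AH} C.~Allday and S.~Halperin, \emph{Lie group actions on spaces of finite rank}, Quart. J. Math. Oxford (2) \textbf{29} (1978), 63--76.

\bibitem[ABS64]{ABS} M.~F.~Atiyah, R.~Bott and A.~Shapiro, \emph{Clifford modules}, Topology \textbf{3} (1964), suppl.~1, 3--38.

\bibitem[Bar76]{Bar} J.~Barge, \emph{Structures diff\'erentiables sur les types d'homotopie rationnelle simplement connexes}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{9} (1976), 469--501.

\bibitem[DHM85]{DHM} S.~P.~Dutta, M.~Hochster and J.~E.~McLaughlin, \emph{Modules of finite projective dimension with negative intersection multiplicities}, Invent. Math. \textbf{79} (1985), 253--291.

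\bibitem[FHT01]{FHT} Y.~F\'elix, S.~Halperin and J.-C.~Thomas, \emph{Rational homotopy theory}, Graduate Texts in Mathematics 205, Springer, 2001.

\bibitem[FOT08]{FOT} Y.~F\'elix, J.~Oprea and D.~Tanr\'e, \emph{Algebraic models in geometry}, Oxford Graduate Texts in Mathematics 17, Oxford University Press, 2008.

\bibitem[Hal77]{Hal77} S.~Halperin, \emph{Finiteness in the minimal models of Sullivan}, Trans. Amer. Math. Soc. \textbf{230} (1977), 173--199.

\bibitem[Hal85]{Hal85} S.~Halperin, \emph{Rational homotopy and torus actions}, in: Aspects of topology, London Math. Soc. Lecture Note Ser. 93, Cambridge University Press, 1985, 293--306.

\bibitem[JL04]{JL} B.~Jessup and G.~Lupton, \emph{Free torus actions and two-stage spaces}, Math. Proc. Cambridge Philos. Soc. \textbf{137} (2004), 191--207.

\bibitem[Lev88]{Lev} M.~Levine, \emph{Localization on singular varieties}, Invent. Math. \textbf{91} (1988), 423--464.

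\bibitem[RS03]{RS} P.~C.~Roberts and V.~Srinivas, \emph{Modules of finite length and finite projective dimension}, Invent. Math. \textbf{151} (2003), 1--27.

\bibitem[Sul77]{Sul} D.~Sullivan, \emph{Infinitesimal computations in topology}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{47} (1977), 269--331.

\bibitem[Tho97]{Tho} R.~W.~Thomason, \emph{The classification of triangulated subcategories}, Compositio Math. \textbf{105} (1997), 1--27.

\bibitem[TT90]{TT} R.~W.~Thomason and T.~Trobaugh, \emph{Higher algebraic $K$-theory of schemes and of derived categories}, in: The Grothendieck Festschrift, Vol.~III, Progr. Math. 88, Birkh\"auser, 1990, 247--435.

\end{thebibliography}

\end{document}
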